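# Integration of Joyce's quadratic evolution equation and classification of its periodic special Lagrangian 3-folds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joyce constructed a 9-dimensional family of special Lagrangian 3-folds in $\mathbb C^3$ by evolving quadratic maps $\mathbb R^2\to\mathbb C^3$. He solved the equations on subfamilies of dimension at most 7, and asked about periodic solutions in the two remaining cases, one of which is generic. We solve both cases and answer both questions. The families of periodic solutions are indexed by the rational points of a convex plane region, and Joyce's families are those on one boundary arc. We also give properly embedded examples, and extend the solution to Lotay's associative 3-folds in $\mathbb R^7$.

## 1. Introduction

### 1.1 The equation

For $a,b\in\mathbb C^3$ let $\omega(a,b)=\operatorname{Im}\sum\bar a_jb_j$, and let $a\times b$ be half the complex conjugate of the usual vector product. A *solution* is a smooth map $\Phi:\mathbb R^2\times\mathbb R\to\mathbb C^3$, polynomial of degree at most two in $y\in\mathbb R^2$, with
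$$\Phi_t=\Phi_{y_1}\times\Phi_{y_2},\qquad \omega(\Phi_{y_1},\Phi_{y_2})=0.\tag{1}$$
It is a special Lagrangian (SL) immersion wherever $\Phi_{y_1},\Phi_{y_2}$ are independent [J2, Theorem 5.1, Lemma 6.2]. Solutions are *equivalent* if they differ by $\mathrm{SU}(3)\ltimes\mathbb C^3$ and a substitution $(y,t)\mapsto(\gamma y+y_0,\,t\det\gamma+t_0)$ with $\gamma\in \mathrm{GL}(2,\mathbb R)$.

We consider *nondegenerate* solutions: those whose three quadratic coefficients are independent over $\mathbb R$ for some $t$. The degenerate ones are solved in [J2, §§7–8]. Put
$$x=\big(\tfrac12(y_1^2+y_2^2),\ \tfrac12(y_1^2-y_2^2),\ y_1y_2\big).$$
By [J2, §§9.1–9.2], a nondegenerate solution is equivalent to
$$\Phi=(x_1w_1,x_2w_2,x_3w_3)+y_1(p_1,p_2,q_3)+y_2(q_1,-q_2,p_3)+r,\tag{2}$$
with $w,p,q,r:\mathbb R\to\mathbb C^3$. Let $\varepsilon=(1,-1,-1)$ and $\langle a,b\rangle=\sum\varepsilon_j\operatorname{Im}(\bar a_jb_j)$. Throughout, $(j,k,l)$ is a cyclic permutation of $(1,2,3)$. Then (1) becomes
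$$w_j'=\varepsilon_j\bar w_k\bar w_l,\tag{3}$$
$$2p_j'=\varepsilon_j(\bar w_k\bar p_l+\bar w_l\bar p_k),\quad\langle w,p\rangle=0,\quad\text{and the same for }q,\tag{4}$$
$$\langle p,q\rangle=0,\qquad r'=(p_1,p_2,q_3)\times(q_1,-q_2,p_3).\tag{5}$$
Translating $y$ by $(a_1,a_2)$ adds $a_1w$ to $p$ and $a_2w$ to $q$.

A solution is *conical* if it is equivalent to one with $p=q=r=0$. Following [J2, §9.3], it is *periodic* if $\Phi(y+y_0,t+\tau)=\Phi(y,t)$ for some $y_0$ and some $\tau>0$.

Let $W=w_1w_2w_3$. By (3), $A=\operatorname{Im}W$ is constant, and the three functions $\varepsilon_j|w_j|^2$ have the same derivative $2\operatorname{Re}W$. So
$$u_j:=\varepsilon_j|w_j|^2=u-e_j$$
for a function $u$ and constants $e_j$ with $\sum e_j=0$. Up to equivalence we may assume $A\ge0$, $e_1<e_2\le e_3$ and $\sum e_j^2=6$. Put $c=e_1e_2e_3$ and $h=c+A^2$. Then $e_1\le u\le e_2$, and
$$|W|^2=P(u):=u^3-3u-c,\qquad u'^2=4(u^3-3u-h),\qquad u''=6(u^2-1).\tag{6}$$
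The four cases of [J2, Theorem 9.3] are:

| Case | Parameters | $A$ |
|---|---|---|
| (a) | $c=h=-2$ | $0$ |
| (b) | $-2<c=h<2$ | $0$ |
| (c) | $-2\le c<h<2$ | $>0$ |
| (d) | $-2\le c<h=2$ | $>0$ |

Case (c) is the generic one.

### 1.2 Previous results

Joyce solved (3) in all cases, and showed that many solutions $w$ are periodic and give SL cones over tori [J1, §§5–6]. The cones with $h=2$ or $c=-2$ have a continuous symmetry and were also studied by Haskins [H].

Joyce solved (4)–(5) only in cases (a) and (d) [J2, Theorems 10.3 and 11.5]. In case (d) he found a family of periodic solutions for each rational point on an arc of a conic. Their generic members are immersed copies of $S^1\times\mathbb R^2$ [J2, Theorem 11.6]. In [J2, §9.3] he left open the solution of cases (b) and (c), and asked whether either contains interesting periodic solutions.

Lotay [L] extended the construction to a 14-dimensional family of associative 3-folds. He solved a 12-dimensional subfamily and found periodic solutions in it. I know of no later progress on cases (b) and (c).

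### 1.3 New results

Let $\operatorname{sn},\operatorname{cn},\operatorname{dn}$ be the Jacobi functions with modulus $\kappa\in[0,1)$ and quarter period $K$, and let $\kappa'=\sqrt{1-\kappa^2}$. Define real analytic functions $C,S$ by
$$(C+iS)^2=\operatorname{cn}+i\kappa'\operatorname{sn},\qquad C(0)=1.$$

Suppose $A>0$, so that $(c,h)$ lies in $\Delta=\{-2\le c<h\le2\}$. The roots $E_j$ of $u^3-3u-h$ satisfy
$$e_1<E_1\le E_2<e_2\le e_3<E_3.$$
Put $\sigma^2=E_3-E_1$, $\kappa^2=(E_2-E_1)/\sigma^2$ and $T=2K/\sigma$. After translating $t$,
$$u=E_1+(E_2-E_1)\operatorname{sn}^2(\sigma t),\qquad (\arg w_j)'=\frac{A}{e_j-u}.$$
Every point of $\Delta$ occurs: take $|w_j(0)|^2=|E_1-e_j|$ and $W(0)=iA$.

On the plane $V=\{F\in\mathbb R^3:\sum F_j=0\}$ define $(LF)_j=3e_jF_j-e\cdot F$. We shall see that $L$ has eigenvalues $\pm3$. Let $\eta_\pm$ be eigenvectors and put $\lambda_\pm=\pm3\sigma^{-2}-\kappa'^2$. Let $\mathcal E$ be the real span of the four functions
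$$C\,(\operatorname{dn}+\lambda_\pm\operatorname{cn})\,\eta_\pm,\qquad S\,(\operatorname{dn}-\lambda_\pm\operatorname{cn})\,\eta_\pm,\qquad\text{evaluated at }\sigma t.$$

**Theorem A (general solution).**

1. If $A>0$, the solutions of (4) are exactly
$$p_j=(2F_j'+g)w_j-3F_jw_j',\qquad q_j=(2G_j'+\hat g)w_j-3G_jw_j',$$
where $F,G\in\mathcal E$ and $g,\hat g$ are real with $2g'=e\cdot F$ and $2\hat g'=e\cdot G$. The condition $\langle p,q\rangle=0$ says that $(F,G)$ lies on the 7-dimensional quadric cone
$$\mathcal Q=\{(F,G)\in\mathcal E^2:F'\cdot G=F\cdot G'\}.$$
2. In case (b), rescale so that $w=(\kappa\operatorname{sn},\kappa\operatorname{cn},\operatorname{dn})$ with $0<\kappa<1$. The solutions of (4) are exactly
$$p=(-2f',fw_3,fw_2)+gw+i(\alpha_1v^1+\alpha_2v^2),$$
where $f\in\operatorname{span}_{\mathbb R}(C,S)$, $g$ is real with $2g'=w_1f$, $\alpha_1,\alpha_2\in\mathbb R$, and
$$v^1=(-\kappa'S,\,C,\,-\kappa C),\qquad v^2=(\kappa'C,\,S,\,\kappa S).$$

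In both cases $r$ follows from (5) by a quadrature.

For $(c,h)\in\Delta$ define the *rotation numbers*
$$b_j=\frac1\pi\int_0^T\frac{A\,dt}{e_j-u},$$
and put $D=\operatorname{diag}(e^{i\pi b_j})$, so that $w(t+T)=Dw(t)$. Since $W$ is $T$-periodic and stays in the upper half-plane, $\sum b_j=0$. Write $b=(b_2,b_3)$ and
$$\Lambda=\{(b_2,b_3):\ b_3\le b_2,\quad b_2+b_3>1,\quad b_2^2+b_2b_3+b_3^2\le1\}.$$

**Theorem B (classification of periodic solutions).**

1. The map $b:\Delta\to\Lambda$ is a bijection, and a diffeomorphism between the interiors.
2. After translations of $y$ and of $\mathbb C^3$, every solution with $A>0$ satisfies
$$\Phi(y,t+2T)=D^2\Phi(-y,t).\tag{7}$$
If it is not conical, it is periodic if and only if $b\in\mathbb Q^2$.
3. Let $b\in\Lambda\cap\mathbb Q^2$ have least common denominator $n$. Every $(F,G)\in\mathcal Q$ gives a proper map to $\mathbb C^3$ from
$$M=\mathbb R^3\big/\big((y,t)\sim((-1)^ny,t+2nT)\big)\cong S^1\times\mathbb R^2.$$
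It is an SL immersion for $(F,G)$ outside a closed subset of $\mathcal Q$ of dimension at most 6. The tangent cone at infinity of $\Phi_*[M]$ is the $T^2$-cone $\{(x_jw_j(t))_j\}$, with multiplicity 2 if $nb_1$ is odd and 4 if $nb_1$ is even.
4. Periodic solutions are dense among all nondegenerate solutions, in the topology of initial data.
5. Every periodic solution with $A=0$ is a cylinder: where immersed, it is locally the product of a line and an SL surface in $\mathbb C^2$.

So Joyce's question has a positive answer in case (c) and, apart from products, a negative answer in case (b).

The families of [J2, Theorem 11.6] are the rational points on the arc $b_2^2+b_2b_3+b_3^2=1$. Every other rational point of $\Lambda$ gives a new family. The simplest are $(\frac47,\frac47)$, $(\frac58,\frac48)$ and $(\frac68,\frac38)$. Joyce describes the end of his examples as a double cover of the cone. When $nb_1$ is even, the cone is itself traced twice, which accounts for the multiplicity 4.

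Case (b) does contain embedded solutions that are periodic up to a translation.

**Theorem C.** In case (b), let $p=i\alpha v^1$ and $q=i\beta v^2$ with $\alpha>\beta>0$. Then $\Phi:\mathbb R^3\to\mathbb C^3$ is a proper SL embedding. Its image lies in no real hyperplane and is invariant under translation by $\big(\frac12\pi\kappa(\alpha^2-\beta^2),0,0\big)$.

Theorem D in §7 gives the associative extension. It also shows that Theorem B(5) depends on the Lagrangian condition in an essential way: case (b) then contains an embedded $S^1\times\mathbb R^2$ lying in no hyperplane of $\mathbb R^7$.

The main step is to reduce (4) to Lamé equations of degree $\frac32$. Their accessory parameters are exactly the classical Brioschi–Halphen–Crawford values, at which all solutions are algebraic (see [Ma] for background). We verify directly the facts we need about these equations.

## 2. Two Lamé equations

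By definition, $C^2-S^2=\operatorname{cn}$, $2CS=\kappa'\operatorname{sn}$ and $C^2+S^2=\operatorname{dn}$. The function $C$ is even and $S$ is odd. The argument of $\operatorname{cn}+i\kappa'\operatorname{sn}$ is strictly increasing and gains $\pi$ in time $2K$. Hence
$$C(s+2K)=-S(s),\qquad S(s+2K)=C(s).\tag{8}$$
From $2C^2=\operatorname{dn}+\operatorname{cn}$, $2S^2=\operatorname{dn}-\operatorname{cn}$ and their derivatives we get
$$\begin{aligned}\kappa'C\operatorname{sn}&=S(\operatorname{dn}+\operatorname{cn}),&\qquad 2\kappa'C'&=-S(\operatorname{dn}+\kappa^2\operatorname{cn}),\\ \kappa'S\operatorname{sn}&=C(\operatorname{dn}-\operatorname{cn}),& 2\kappa'S'&=C(\operatorname{dn}-\kappa^2\operatorname{cn}).\end{aligned}\tag{9}$$

**Lemma 1.** Let $\wp=\kappa^2\operatorname{sn}^2-\frac13(1+\kappa^2)$.

1. The functions $C,S$ are a basis of solutions of $f''=\frac34\wp f$.
2. If $\mu^2=1-\kappa^2+\kappa^4$ and $\lambda=\mu-\kappa'^2$, then $C(\operatorname{dn}+\lambda\operatorname{cn})$ and $S(\operatorname{dn}-\lambda\operatorname{cn})$ are a basis of solutions of $f''=(\frac{15}4\wp+\mu)f$.

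*Proof.* Differentiating (9) gives
$$4\kappa'^2C''=\big(2\kappa^2\kappa'^2\operatorname{sn}^2-\operatorname{dn}^2+\kappa^4\operatorname{cn}^2\big)C=3\kappa'^2\wp\, C.$$
Also (9) gives $2C'\operatorname{sn}=C(\operatorname{cn}\operatorname{dn}-1)$, and we have
$$\operatorname{dn}''=(3\wp+\operatorname{dn}^2)\operatorname{dn},\qquad \operatorname{cn}''=(3\wp+\kappa^2\operatorname{cn}^2)\operatorname{cn}.$$
So the operator $H=d^2/ds^2-\frac{15}4\wp$ satisfies
$$H(C\operatorname{dn})=C(\kappa'^2\operatorname{dn}+\kappa^2\operatorname{cn}),\qquad H(C\operatorname{cn})=C(\operatorname{dn}-\kappa'^2\operatorname{cn}).$$
Since $\mu^2=\kappa'^4+\kappa^2$, the function $C(\operatorname{dn}+\lambda\operatorname{cn})$ has eigenvalue $\mu$. In each part, the second solution comes from the first by translating by $2K$. The two are independent, as one is even and the other odd. ∎

Now let $A>0$. From $\sum E_j=0$ and $\sum E_j^2=6$ we get
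$$u(t)=\sigma^2\wp(\sigma t),\qquad \sigma^4(1-\kappa^2+\kappa^4)=9.$$
The operator $L$ is the orthogonal compression of $3\operatorname{diag}(e_j)$ to $V$, so it is symmetric and trace-free. Using $e_j^3=3e_j+c$, we find $(Le)_j=3(e_j^2-2)$ and $L^2e=9e$. So its eigenvalues are $\pm3$.

By Lemma 1 with $\mu=\pm3\sigma^{-2}$, the space $\mathcal E$ consists of all solutions $F:\mathbb R\to V$ of
$$F''=\tfrac{15}4uF+LF.\tag{10}$$
By (8), every solution of (10), and every solution of $f''=\frac34uf$, changes sign under $t\mapsto t+2T$.

## 3. Proof of Theorem A

For use in §7 we add a real unknown $\xi$ and solve
$$2p_j'=\varepsilon_j(\bar w_k\bar p_l+\bar w_l\bar p_k)+i\xi w_j,\qquad 2\xi'=\langle w,p\rangle.\tag{11}$$
The solutions with $\xi\equiv0$ are the solutions of (4).

**Proposition 2.** If $A>0$, the solutions of (11) are exactly
$$\xi=3Af,\qquad p_j=(2F_j'+e_jf+g)w_j-(3F_j+2f')w_j',$$
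where $F\in\mathcal E$, and $f,g$ are real with
$$f''=\tfrac34uf,\qquad g'=\tfrac12e\cdot F+2uf'+\tfrac34u'f.$$

*Proof.* Put
$$I_j=\varepsilon_j\operatorname{Im}(\bar w_jp_j),\qquad M_j=\varepsilon_j\operatorname{Im}(\bar w_j'p_j)=\operatorname{Im}(w_kw_lp_j).$$
Since $\varepsilon_j\operatorname{Im}(\bar w_j'w_j)=A\neq0$, these determine $p_j$, through $Ap_j=M_jw_j-I_jw_j'$. Differentiating, and using (3) and $\varepsilon_k\varepsilon_l=\varepsilon_j$, turns (11) into
$$\begin{aligned}\xi'&=\tfrac12(I_1+I_2+I_3),\\ I_j'&=M_j-\tfrac12(M_k+M_l)+\tfrac12u_j\xi,\\ M_j'&=(u_k+u_l)I_j-\tfrac12(u_kI_l+u_lI_k)+\tfrac14u'\xi.\end{aligned}$$
The proposed solution is
$$\xi=3Af,\qquad I_j=A(3F_j+2f'),\qquad M_j=A(2F_j'+e_jf+g).$$
The first equation holds because $\sum F_j=0$. Both sides of the second equal $A(3F_j'+\frac32uf)$.

For the third, note that $u_k+u_l=2u+e_j$ and $e_kF_l+e_lF_k=2e_jF_j-e\cdot F$. So its right side is
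$$A\Big[\big(\tfrac{15}2u+6e_j\big)F_j-\tfrac32e\cdot F+(2u+e_j)f'+\tfrac34u'f\Big].$$
By (10) this equals $A(2F_j''+e_jf'+g')=M_j'$.

The map $(f,f',F,F',g)\mapsto(\xi,I,M)$ on initial data is injective, between spaces of dimension 7. So we have found all solutions. ∎

Mark the data of a second solution $(\hat\xi,q)$ with hats, writing $G$ for $\hat F$. Then
$$\langle p,q\rangle=A^{-1}\sum_j(M_j\hat I_j-I_j\hat M_j).\tag{12}$$
When $f=\hat f=0$ this is $6A(F'\cdot G-F\cdot G')$, which is constant because $L$ is symmetric. It is a symplectic form on $\mathcal E$, so $\mathcal Q$ has dimension 7. This proves Theorem A(1).

Now let $w=(\kappa\operatorname{sn},\kappa\operatorname{cn},\operatorname{dn})$ and write $p=\rho+iv$ with $\rho,v$ real. Then (11) splits into
$$2\rho_j'=\varepsilon_j(w_k\rho_l+w_l\rho_k),\tag{13}$$
$$2v_j'=-\varepsilon_j(w_kv_l+w_lv_k)+\xi w_j,\qquad 2\xi'=\sum\varepsilon_jw_jv_j.\tag{14}$$

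Substitute $\rho=(-2f',fw_3,fw_2)+gw$ with $2g'=w_1f$. The second and third equations of (13) hold identically. The first becomes
$$4f''=(w_1^2-w_2^2-w_3^2)f=3\wp f,$$
which is solved by Lemma 1(1). Since $\kappa<1$, the map $(f,f',g)(0)\mapsto\rho(0)$ is invertible, so this gives all solutions of (13).

For real $a_2,a_3$, define $a_0,a_1$ by
$$\kappa'a_0=-(\kappa a_2+a_3),\qquad \kappa'a_1=-(a_2+\kappa a_3).$$
Substituting (9) and comparing coefficients of $\operatorname{cn}$ and $\operatorname{dn}$ shows that
$$(\xi;v)=(a_0S;\,a_1S,\,a_2C,\,a_3C)\quad\text{and}\quad(a_0C;\,-a_1C,\,a_2S,\,-a_3S)\tag{15}$$
solve (14). Their initial values span $\mathbb R^4$, so they span all solutions. Those with $\xi\equiv0$ are spanned by the two with $(a_2,a_3)=(1,-\kappa)$, which are $v^1$ and $v^2$. This proves Theorem A(2). ∎

## 4. The rotation numbers: proof of Theorem B(1)

**Step 1: bounds.** Substitute $u=E_1+(E_2-E_1)\sin^2\phi$, so that $dt=d\phi/\sqrt{E_3-u}$ with $0\le\phi\le\pi$. This shows that $b$ is continuous on $\Delta$ and smooth on its interior $\Delta^\circ$. Clearly $0<b_3\le b_2$, with $b_3=b_2$ exactly when $e_2=e_3$, that is, when $c=-2$.

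We have $A^2=(E_1-e_j)(E_2-e_j)(E_3-e_j)$. Therefore
$$|b_j|=\int_0^\pi\sqrt{\frac{E_3-e_j}{E_3-u}}\;d\nu_j,\qquad d\nu_j=\frac{\sqrt{(E_1-e_j)(E_2-e_j)}}{\pi|u-e_j|}\,d\phi,$$
and each $\nu_j$ is a probability measure. Since $e_1<u<e_2$, it follows that
$$0<b_3\le b_2<1<b_2+b_3=-b_1<2.\tag{16}$$
In particular, no $b_j$ is an integer.

The inequality $\sqrt{X/Y}-1\le(X-Y)/\sqrt{XY}$, valid for $X\ge Y>0$, gives
$$|b_1|-1\le\frac{AT}{\pi(E_3-e_1)}.$$
Here $E_3-e_1\ge2$ and $T\le\pi/\sqrt{E_3-E_2}$. Also $e_2-E_1\le4$, so
$$A^2=(e_2-E_1)(e_2-E_2)(E_3-e_2)\le(E_3-E_2)^2.$$
Hence
$$0<b_2+b_3-1\le\sqrt A.\tag{17}$$

**Step 2: the edge $h=2$.** Here $u\equiv-1$, $T=\pi/\sqrt3$ and $A^2=-\prod(1+e_j)$. So $b_j=A/(\sqrt3(1+e_j))$, and
$$b_2^2+b_2b_3+b_3^2=-(b_1b_2+b_2b_3+b_3b_1)=1.$$
As $c$ increases from $-2$ to $2$, the ratio $b_3/b_2=(1+e_2)/(1+e_3)$ decreases strictly from 1 to 0. So this edge maps bijectively onto the elliptical arc of $\Lambda$.

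**Step 3: derivatives.** Let $h<2$, and let $m$ be the mean of $u$ over a period. By (6) the mean of $u^2$ is 1. Since $u$ is not constant, $m^2<1$.

Let $R=\sqrt{u^3-3u-h}$ on a small loop around $[E_1,E_2]$, oriented so that $\oint du/R=2T$. Put $J_a=\oint u^aR^{-3}du$. Integrating $d(u^a/R)$ for $a=0,1,2$ gives
$$J_2=J_0,\qquad J_3=J_1+\tfrac43T,\qquad J_4=J_0+\tfrac83Tm.$$
Combine these with $\oint u^adu/R=J_{a+3}-3J_{a+1}-hJ_a$ for $a=0,1$. The result is
$$2J_1+hJ_0=-\tfrac23T,\qquad 2J_0+hJ_1=\tfrac23Tm.$$
At fixed $c$ we have $\partial_h(A/R)=P(u)/(2AR^3)$, and $P(u)/(u-e_j)=u^2+e_ju+e_j^2-3$. Hence
$$\pi\,\partial_hb_j=-\frac{e_jJ_1+(e_j^2-2)J_0}{4A}=\frac{T\big[(2+hm)e_j-(2m+h)(e_j^2-2)\big]}{6A(4-h^2)}.\tag{18}$$

On the edge $c=-2$ we have $e_2=e_3=1$, so
$$\pi\,\partial_hb_2=\frac{T(1+m)}{6A(2-h)}>0.$$
With (17) and Step 2, this edge maps bijectively onto the diagonal edge $\frac12<b_2=b_3\le\frac1{\sqrt3}$ of $\Lambda$.

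Now let $c>-2$ and $s=u-e_j$. By (6),
$$\Big(\frac{u'}{2s}\Big)'=s-\frac{P'(e_j)}s+\frac{2A^2}{s^2}.$$
At fixed $h$ the function $u$ is fixed, $\partial_ce_j=1/P'(e_j)$ and $\partial_cA=-1/(2A)$. Therefore
$$\pi\,\partial_cb_j=\frac1{2AP'(e_j)}\int_0^T\Big(\frac{P'(e_j)}s-\frac{2A^2}{s^2}\Big)dt=\frac{T(m-e_j)}{2AP'(e_j)}.\tag{19}$$

Let $\delta=(e_1-e_2)(e_2-e_3)(e_3-e_1)>0$. Then $1/P'(e_j)=-(e_k-e_l)/\delta$ and $(e_k-e_l)^2=3(4-e_j^2)$. Since $\sum b_j=0$, equations (18) and (19) give
$$\begin{aligned}\pi^2\frac{\partial(b_2,b_3)}{\partial(c,h)}&=\frac{\pi^2}3\sum_j\partial_cb_j\,(\partial_hb_k-\partial_hb_l)\\&=\frac{T^2}{12A^2(4-h^2)\delta}\sum_j(4-e_j^2)(e_j-m)\big(2+hm+(2m+h)e_j\big).\end{aligned}$$
The sums $\sum(4-e_j^2)e_j^a$ for $a=0,1,2$ equal $6,-3c,6$. So the last sum is $6(h-c)(1-m^2)$, and
$$\pi^2\frac{\partial(b_2,b_3)}{\partial(c,h)}=\frac{T^2(1-m^2)}{2(4-h^2)\delta}>0.$$

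**Step 4: the interior.** By Step 3, $b$ is a local diffeomorphism from $\Delta^\circ$ to the half-plane $\mathcal H=\{b_3<b_2\}$. If a sequence in $\Delta^\circ$ tends to the boundary of the triangle, its image accumulates only on $\partial\Lambda\cup\partial\mathcal H$. This follows from (17) on the closed edge $h=c$, and from continuity on the other two edges.

So $b$ is proper over $\mathcal H\setminus\partial\Lambda$. Over each of the two components of that set, it is therefore a covering or has empty preimage. By (16), $b$ is bounded, so it misses the unbounded component. As an open map, it then also misses $\partial\Lambda$.

Thus $b:\Delta^\circ\to\Lambda^\circ$ is a connected covering of a convex set, and hence a diffeomorphism. With the two edges treated above, this proves Theorem B(1). ∎

## 5. Proof of Theorem B(2)–(4)

**Part (2).** Since $F(t+2T)=-F(t)$, the sum $g(t+2T)+g(t)$ is constant, and likewise for $\hat g$. A translation of $y$ makes both constants zero. Theorem A then gives
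$$p(t+2T)=-D^2p(t),\qquad q(t+2T)=-D^2q(t).$$
As $D^2$ is a diagonal element of $\mathrm{SU}(3)$, equation (5) shows that $r(t+2T)-D^2r(t)$ is constant. By (16), $D^2-1$ is invertible, so a translation of $\mathbb C^3$ removes this constant. This proves (7), and hence periodicity when $b\in\mathbb Q^2$.

Conversely, let $\Phi$ be periodic and not conical. Then $(F,G)\neq0$, and $w$ has period $\tau$. The functions $F$ and $G$ also have period $\tau$, because $3AF_j=\varepsilon_j\operatorname{Im}(\bar w_jp_j)$ is unchanged by translations of $y$.

If $h<2$, then $T$ is the least period of $u$, so $\tau\in T\mathbb Z$. If $h=2$, then $\kappa=0$, and $\mathcal E$ consists of trigonometric functions with frequencies $\pi/(2T)$ and $3\pi/(2T)$, so $\tau\in T\mathbb Q$. In either case some positive power of $D$ is the identity, so $b\in\mathbb Q^2$.

**Part (3).** By (7), $\Phi$ descends to $M$, which is an oriented plane bundle over a circle. It is proper because no $w_j$ vanishes.

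*Immersion.* Apply $z\mapsto\big(\varepsilon_j\operatorname{Im}(\bar w_jz_j)\big)_j$ to $\Phi_{y_1}$ and $\Phi_{y_2}$. The results are $3A(F_1,F_2,G_3)$ and $3A(G_1,-G_2,F_3)$. So $\Phi$ is an immersion unless, for some $t$ and $\theta$,
$$\cos\theta\,(F_1,F_2,G_3)(t)+\sin\theta\,(G_1,-G_2,F_3)(t)=0.\tag{20}$$

Fix $(t,\theta)$. The three conditions (20) on $(F(t),G(t))\in V^2$ are independent. Indeed, a relation among them with coefficients $a_j$ would require
$$a_1\cos\theta=a_2\cos\theta=a_3\sin\theta,\qquad a_1\sin\theta=-a_2\sin\theta=a_3\cos\theta,$$
which forces $a=0$.

Thus (20) defines a 5-dimensional subspace of $\mathcal E^2$, in which $(F(t),G(t))$ ranges over a line and $F'(t),G'(t)$ are free. The form $F'\cdot G-F\cdot G'$ is not identically zero on this subspace, so the subspace meets $\mathcal Q$ in dimension at most 4. As $(t\bmod 2T,\theta)$ ranges over a compact surface, these intersections sweep out a closed subanalytic set of dimension at most 6.

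*Tangent cone.* As $\epsilon\to0$, the maps $\epsilon^2\Phi(y/\epsilon,t)$ are uniformly proper on $M$, and converge smoothly on compact sets to $\Phi_0=(x_jw_j)_j$. The map $\Phi_0$ is a calibrated immersion for $y\ne0$. So the multiplicity is the number of preimages of a general point.

Suppose $Z=\Phi_0(y,t)=\Phi_0(\tilde y,\tilde t)$ has no zero coordinate. Since $x_1^2=x_2^2+x_3^2$, both $u(t)$ and $u(\tilde t)$ solve
$$\sum_j\frac{|Z_j|^2}{u-e_j}=0.$$
The left side is strictly decreasing on $(e_1,e_2)$, so $u(t)=u(\tilde t)$. Hence $w_j(\tilde t)=\pm w_j(t)$, with the plus sign for $j=1$ because $x_1>0$. As $\operatorname{Im}W=A>0$, we get $W(\tilde t)=W(t)$.

If $h<2$, then $u$ and $u'$ agree at $t$ and $\tilde t$. So $\tilde t-t\in T\mathbb Z$, and then $\tilde t-t\in nT\mathbb Z$.

If $h=2$, then $b_j(\tilde t-t)/T\in\mathbb Z$ for all $j$. The integers $nb_2,nb_3$ are coprime, since by Step 2 of §4 a common factor would divide $n$. Again $\tilde t-t\in nT\mathbb Z$.

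Modulo $2nT$ there are two possibilities. The choice $\tilde t=t$ gives the two preimages $\pm y$. The choice $\tilde t=t+nT$ gives two more exactly when the first entry of $D^n$ is $+1$, that is, when $nb_1$ is even.

**Part (4).** Take a solution of the form (2), and a time at which no $w_j$ vanishes. Perturb $w$ at that time so that $\operatorname{Re}W\ne0$, $\operatorname{Im}W\ne0$ and $|w_2|\ne|w_3|$.

Before rescaling, the quantities $e_2-e_1$, $e_3-e_1$ and $A$ can now be varied independently. So $(c,h)$ ranges over an open subset of $\Delta^\circ$. By part (1), a further arbitrarily small perturbation makes $b$ rational.

The constraints in (4) and (5) say that $w,p,q$ span an isotropic subspace for the symplectic form $\langle\,,\rangle$. Choose a real linear symplectic map near the identity taking the old $w$ to the new one, and apply it to $p$ and $q$. By part (2), the new initial data give a periodic solution. ∎

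## 6. The case $A=0$

### Proof of Theorem B(5)

In case (a), $w_1$ is a hyperbolic tangent [J2, Theorem 9.3], so no solution is periodic.

In case (b), use Theorem A(2) to write $p=\rho+iv$ and $q=\hat\rho+i\hat v$, with
$$v=\alpha_1v^1+\alpha_2v^2,\qquad \hat v=\beta_1v^1+\beta_2v^2.$$
As in §5, translate $y$ so that $g$ and $\hat g$ change sign under $t\mapsto t+4K$. Then
$$\Phi(y,t+4K)=\Phi(-y,t)+\Pi,\qquad\Pi=\int_0^{4K}r'\,dt.\tag{21}$$

Suppose $\Phi$ is periodic. Then $\tau=4KN$ for a positive integer $N$, and (21) gives $\Phi(y,t)=\Phi(y+2y_0,t)+2N\Pi$. The terms linear in $y$ force $y_0=0$, and so $\Pi=0$.

Differentiation shows that
$$\rho_2\rho_3=\big((f^2+g^2)w_1-4gf'\big)',\qquad \rho_1\rho_3=-\big((f^2+g^2)w_2+2fgw_3\big)'.$$
These primitives have period $4K$, so $\rho$ and $\hat\rho$ contribute nothing to $\operatorname{Re}\Pi_1$ or $\operatorname{Re}\Pi_2$. Over $[0,4K]$ we have $\int C^2=\int S^2=\pi$ and $\int CS=0$. Hence
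$$\begin{aligned}\operatorname{Re}\Pi_1&=-\tfrac12\textstyle\int(v_2v_3+\hat v_2\hat v_3)=\tfrac12\pi\kappa(\alpha_1^2-\alpha_2^2+\beta_1^2-\beta_2^2),\\ \operatorname{Re}\Pi_2&=\tfrac12\textstyle\int(v_1v_3-\hat v_1\hat v_3)=\pi\kappa\kappa'(\beta_1\beta_2-\alpha_1\alpha_2).\end{aligned}$$
Their vanishing says that $(\alpha_1+i\alpha_2)^2=(\beta_2+i\beta_1)^2$. So $(\beta_2,\beta_1)=s(\alpha_1,\alpha_2)$ with $s=\pm1$. It follows that
$$\kappa v_1+s\kappa'\hat v_3=0,\qquad \kappa\hat v_1+s\kappa'v_3=0.$$
Thus, for $a=(\kappa,0,s\kappa')$, the function $\psi=\omega(a,\Phi)$ depends only on $t$.

On the dense open set where $\Phi$ is an immersion, (1) shows that the induced metric is $\gamma_t+\frac14(\det\gamma_t)\,dt^2$, where $\gamma_t$ is the metric on the $y$-plane. The Laplacian of $\psi$ is therefore $4\psi''/\det\gamma_t$. Linear functions are harmonic on minimal submanifolds, so $\psi''=0$. Being periodic, $\psi$ is constant.

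So $\omega(a,\cdot)$ vanishes on every tangent plane. These planes are Lagrangian, so they all contain $a$. This gives the local product structure. ∎

### Proof of Theorem C

Here $\langle p,q\rangle=0$, and we may take $r$ real, with
$$2r'=\big(\kappa(\alpha^2C^2-\beta^2S^2),\ \kappa\kappa'(\alpha^2-\beta^2)CS,\ \kappa'\alpha\beta(C^2-S^2)\big).$$
So (21) holds with the stated translation. Put $X=Cy_1$, $Y=Sy_2$, $U=Sy_1$ and $Z=Cy_2$, so that $XY=UZ$. Let $N=\alpha X-\beta Y$. Then
$$\operatorname{Im}\Phi=\big(\kappa'(\beta Z-\alpha U),\ N,\ \kappa(\beta U-\alpha Z)\big),$$
$$\operatorname{Re}\Phi=\Big(\frac\kappa{\kappa'}(XU+YZ),\ \frac\kappa2(X^2+Y^2-U^2-Z^2),\ XZ+YU\Big)+r.$$
These six functions are linearly independent modulo constants, so the image lies in no hyperplane.

Since $\alpha>\beta$, the vector $\operatorname{Im}\Phi$ determines $(U,Z,N)$. For each $t$ the linear map $y\mapsto(U,Z,N)$ is injective. So $\Phi$ is an immersion, it is injective on each plane $t=\text{const}$, and $|\operatorname{Im}\Phi|\ge\epsilon|y|$ for some $\epsilon>0$. Together with $\Pi\ne0$, this makes $\Phi$ proper.

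Suppose that $\Phi(y,t)=\Phi(\tilde y,\tilde t)$ with $t<\tilde t$. Then $U,Z,N$ agree at the two points, so $X-\tilde X=\beta\ell$ and $Y-\tilde Y=\alpha\ell$ for some $\ell$. With integrals over $[t,\tilde t]$, the first and third real parts give
$$2\ell Z=\kappa'\alpha\int C^2,\qquad 2\ell U=-\kappa'\beta\int S^2.$$
In particular $\ell\ne0$. Then $XY=\tilde X\tilde Y$ gives $\alpha\beta\ell=\alpha X+\beta Y$, so that $X+\tilde X=N/\alpha$ and $Y+\tilde Y=-N/\beta$. The second real part now gives
$$\ell N=-\kappa'\alpha\beta\int CS.$$
By the strict Cauchy–Schwarz inequality,
$$\ell^2(\alpha X+\beta Y)^2=\ell^2(N^2+4\alpha\beta UZ)=\kappa'^2\alpha^2\beta^2\Big[\Big(\int CS\Big)^2-\int C^2\int S^2\Big]<0.$$
This is impossible. So $\Phi$ is a proper injective immersion. ∎

## 7. Associative 3-folds

Extend the cross product to $\mathbb R^7=\mathbb R\oplus\mathbb C^3$ by
$$(s,a)\times(\tilde s,\tilde a)=\big(\tfrac12\omega(a,\tilde a),\ a\times\tilde a+\tfrac i2(s\tilde a-\tilde sa)\big).$$
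This is half the standard $G_2$ cross product. So a solution of $\Phi_t=\Phi_{y_1}\times\Phi_{y_2}$ is an associative immersion wherever $\Phi_{y_1},\Phi_{y_2}$ are independent.

Lotay [L, §5] studies the solutions that are quadratic in $y$, and reduces their quadratic part to Joyce's form. We therefore write
$$\Phi=\big(0,(x_jw_j)_j\big)+y_1z_4+y_2z_5+(r_0,r),$$
$$z_4=(\hat\xi,p_1,p_2,q_3),\qquad z_5=(-\xi,q_1,-q_2,p_3).$$
Comparing coefficients gives (3) for $w$, the system (11) for both $(\xi,p)$ and $(\hat\xi,q)$, and $(r_0,r)'=z_4\times z_5$. There are no constraints. Thus §3 gives the general solution in cases (b), (c) and (d).

**Theorem D.**

1. Let $A>0$, and let $(F,f)$ and $(G,\hat f)$ be the data of Proposition 2. After translations,
$$\Phi(y,t+2T)=D^2\Phi(-y,t)+(\Pi_0,0),$$
where $D$ acts trivially on $\mathbb R$ and
$$\Pi_0=3A\int_0^{2T}\Big(F'\cdot G-F\cdot G'+f\,e\cdot G-\hat f\,e\cdot F+2u(f\hat f'-f'\hat f)\Big)dt.$$
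So for every $b\in\Lambda\cap\mathbb Q^2$, the 11-dimensional quadric $\Pi_0=0$ consists of solutions that descend to proper maps $S^1\times\mathbb R^2\to\mathbb R^7$.
2. For every $\kappa\in(0,1)$, case (b) contains a properly embedded associative $S^1\times\mathbb R^2$ that lies in no hyperplane. Its tangent cone at infinity is a plane with multiplicity 4.

*Proof.* (1) The proof of (7) applies to the $\mathbb C^3$-component, and $\xi,\hat\xi$ change sign under $t\mapsto t+2T$. By (12),
$$r_0'=\tfrac12\langle p,q\rangle=3A\Big(F'\cdot G-F\cdot G'+\tfrac12(f\,e\cdot G-\hat f\,e\cdot F)+g\hat f'-\hat gf'\Big).$$
This has period $2T$. Integrating the last two terms by parts gives $\Pi_0$. It is a nonzero bilinear form on $\mathbb R^6\times\mathbb R^6$, so its zero set has dimension 11. Properness follows as in §5.

(2) Let $\mu=(1+\kappa)/\kappa'>1$. Take $p$ and $q$ purely imaginary, given by the first solution in (15) with $(a_2,a_3)=(1,1)$ and $(\mu,-\mu)$ respectively. Then
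$$z_4=(S,\,-i\mu S,\,iC,\,-i\mu C),\qquad z_5=(\mu S,\,-iS,\,-i\mu C,\,iC),$$
$$z_4\times z_5=\Big(0,\ \frac{\kappa\operatorname{cn}}{1-\kappa},\ 0,\ -\mu\operatorname{sn}\Big).$$
So the components of $\Phi$ in $\mathbb R\oplus\mathbb C^3$ are
$$\begin{aligned}&S(y_1+\mu y_2),\\&\kappa x_1\operatorname{sn}+\frac{\arcsin(\kappa\operatorname{sn})}{1-\kappa}-iS(\mu y_1+y_2),\\&\kappa x_2\operatorname{cn}+iC(y_1-\mu y_2),\\&x_3\operatorname{dn}+\frac\mu\kappa\log(\operatorname{dn}+\kappa\operatorname{cn})+iC(y_2-\mu y_1).\end{aligned}$$
This map descends to $\mathbb R^3/\big((y,t)\sim(-y,t+4K)\big)\cong S^1\times\mathbb R^2$. Its seven real components are independent modulo constants.

Since $\mu>1$, the first component and the three imaginary parts determine $Sy$ and $Cy$. Hence $\Phi$ is a proper immersion. If $y\ne0$, they also determine the ratio $[C:S]$, which fixes $t$ modulo $4K$, and then they determine $y$. If $y=0$, the real parts determine $\operatorname{sn}t$ and $\operatorname{cn}t$. So $\Phi$ is an embedding.

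As in §5, the blow-down is $(\kappa x_1\operatorname{sn},\kappa x_2\operatorname{cn},x_3\operatorname{dn})$, with values in $\mathbb R^3$. A preimage of a point $Z\in\mathbb R^3$ with no zero coordinate satisfies
$$\frac{Z_1^2}{\kappa^2\operatorname{sn}^2}=\frac{Z_2^2}{\kappa^2\operatorname{cn}^2}+\frac{Z_3^2}{\operatorname{dn}^2}.$$
By monotonicity this has exactly one solution $\operatorname{sn}^2\in(0,1)$, and $\operatorname{sn}$ has the sign of $Z_1$. That leaves two values of $t$ modulo $4K$, each with two values of $y$. The multiplicity is therefore 4. ∎
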